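\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{indentfirst}
\newcommand{\MSbar}{\overline{\mathrm{MS}}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Sb}{\bar\Sigma}

\begin{document}

\title{\textbf{The matrix Gribov parameter of Lorentz-violating Yang-Mills theory and the aether gap equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we impose Gribov's no-pole condition, at one loop and in the Landau gauge, on Yang-Mills theory with an arbitrary positive CPT-even Lorentz-breaking tensor. The condition depends on the direction of the ghost momentum, and the single gap equation used so far generically leaves a pole in the ghost propagator. We show that the Gribov parameter has to be a positive semidefinite matrix, and we prove that its gap equations have exactly one solution for every coupling. For the aether term we solve them in the $\MSbar$ scheme, to all orders in the aether parameter. A positive parameter leads to a third-order transition, beyond which the Gribov parameter along the aether vector vanishes. A negative one leads to two Gribov scales, exponentially separated at weak coupling. We also bound the ghost form factor at all momenta.
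\end{abstract}

\section{Introduction}

Lorentz-breaking gauge theories have been studied since the proposal of Carroll, Field and Jackiw (CFJ) \cite{CFJ} and its extension to the whole standard model \cite{CK}. The CPT-even gauge sector of this extension is described by a constant rank-four tensor, whose one-loop renormalization in Yang-Mills (YM) theory was carried out in \cite{CM}. The simplest example is the aether term \cite{Carroll}, built from one vector $a_\mu$. Its non-Abelian version can be generated by a fermion loop \cite{gen}.

The quantization of such theories meets the Gribov problem: the Landau condition does not select one field on each gauge orbit. Gribov's remedy \cite{Gribov} is to keep only those fields for which the ghost propagator has no pole at nonzero momentum. Zwanziger gave a local, all-order version of the restriction \cite{Zw}, known as the Gribov-Zwanziger (GZ) framework (see \cite{VZ} for a review and \cite{Capri} for the relation between the two approaches). A mass scale, the Gribov parameter, then appears and is fixed by a gap equation.

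This method was applied to the CFJ term in \cite{GJP}. Granado, Felix, Justo, Petrov and Vercauteren \cite{G} applied it to the aether term and computed the Gribov parameter as a function of the coupling and of the aether parameter. Their analysis was extended to three dimensions with a Higgs field in \cite{G3}, and Pereira \cite{Pereira} formulated the refined GZ action for general Lorentz-breaking tensors. These works keep the one Gribov parameter of the Lorentz-invariant theory.

However, the usual gap equation is only the trace of a matrix condition, and it is rotational symmetry that allows one to discard the other components. Related issues have been met at finite temperature. There, Cooper and Zwanziger \cite{CZ} obtained a purely spatial horizon function from the discreteness of the Matsubara frequencies. Kroff and Reinosa \cite{KR} introduced color-dependent Gribov parameters and discussed the difficulties of the no-pole condition. To our knowledge, the matrix condition has not been solved for a Lorentz-violating theory.

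In this work we solve it, in the same one-loop approximation as \cite{G} and with no expansion in the Lorentz-breaking coefficients. For a general CPT-even tensor, birefringent components included, we prove that there is a unique matrix Gribov parameter. We derive it from the restricted functional integral without assuming a saddle point. For the aether term we show that the scalar gap equation makes the ghost propagator negative in a cone of directions, and we find the solution that replaces it, together with its critical line.

The paper is arranged as follows. Section 2 treats the Gribov restriction for a general tensor. In Section 3 we solve the gap equations of the YM-aether system. In Section 4 we study the ghost propagator at finite momentum, and Section 5 contains our conclusions. The integrals and one longer estimate are given in the appendices.

\section{The Gribov restriction in the Landau gauge without Lorentz symmetry}

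\subsection{The no-pole condition}

We consider the Euclidean $SU(N)$ action
\begin{equation}
S=\frac14\int d^4x\,K_{\mu\nu\rho\sigma}F^a_{\mu\nu}F^a_{\rho\sigma}.
\label{action}
\end{equation}
The constant real tensor $K$ is antisymmetric in each pair of indices and symmetric under the exchange of the pairs. We only assume that it is positive: there are $\kappa_\pm>0$ such that, for every antisymmetric $F$,
\[
\kappa_-F_{\mu\nu}F_{\mu\nu}\le K_{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}\le\kappa_+F_{\mu\nu}F_{\mu\nu}.
\]
In a periodic box of volume $V$ we write $A(x)=V^{-1/2}\sum_qA(q)e^{iqx}$, with $q\cdot A(q)=0$. The quadratic action is
\begin{equation}
S_2=\frac12\sum_q q^2A^a(-q)\cdot Q(\hat q)A^a(q),\qquad
Q_{\nu\sigma}=2K_{\mu\nu\rho\sigma}\hat q_\mu\hat q_\rho ,
\end{equation}
where $\hat q=q/|q|$. On the three-dimensional space $q^\perp$ one has $\kappa_-\le Q\le\kappa_+$. We call $P$ the projector on $q^\perp$. Functions of transverse matrices are computed on $q^\perp$ and extended by zero. The average over $\hat q\in S^3$ is denoted by $\langle\cdots\rangle$, and
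\[
\int_q=\int\frac{d^4q}{(2\pi)^4},\qquad \lambda=\frac{Ng^2}{16\pi^2}.
\]

The Faddeev-Popov operator does not contain $K$. Thus the ghost propagator in an external field keeps Gribov's form \cite{Gribov,VZ}, $\mathcal G=k^{-2}[1-\sigma(k,A)]^{-1}$, where at second order in $A$
\begin{equation}
\sigma(k,A)=\frac{Ng^2}{V(N^2-1)}\,\hat k_\mu\hat k_\nu\sum_q\frac{A^a_\mu(q)A^a_\nu(-q)}{(k-q)^2}.
\label{ff}
\end{equation}
As in the GZ framework, we impose the no-pole condition at $k\to0$; finite momenta are examined in Section \ref{ghost}. In this limit \eqref{ff} becomes $\hat k\cdot\Sigma[A]\hat k$, and the condition must hold for every $\hat k$. It therefore defines the region
\begin{equation}
\Omega=\{A:\ \Sigma[A]\le1\},\qquad
\Sigma_{\mu\nu}[A]=\frac{Ng^2}{V(N^2-1)}\sum_q\frac{A^a_\mu(q)A^a_\nu(-q)}{q^2},
\label{region}
\end{equation}
where the inequality is between real symmetric matrices. The restriction used in \cite{G} is the weaker one $\tr\Sigma\le4$.

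\subsection{The gap equation}
\label{general}

The multiplier of a matrix inequality is a symmetric matrix $\Gamma\ge0$, which takes the place of $\gamma^4\delta_{\mu\nu}$. Adding $\frac12\sum_qA^a(-q)\cdot\Gamma A^a(q)/q^2$ to $S_2$ gives the gluon propagator $\delta^{ab}D_\Gamma$, with
\begin{equation}
D_\Gamma(q)=q^2\left[q^4Q+P\Gamma P\right]^{-1}=q^2Q^{-1/2}(q^4+M)^{-1}Q^{-1/2},\qquad M=Q^{-1/2}\Gamma Q^{-1/2}.
\label{prop}
\end{equation}
The mean value of $\Sigma$ is $\Sb(\Gamma)=Ng^2\int_qD_\Gamma/q^2$. Integrating over $|q|$, we get
\begin{equation}
\Sb(\Gamma)=\lambda B+\frac\lambda2\left\langle Q^{-1/2}\phi'(M)Q^{-1/2}\right\rangle .
\label{sbar}
\end{equation}
This formula covers two cases.
\begin{itemize}
\item With a cutoff $|q|\le\Lambda$, one has $\phi'(t)=\ln(1+\Lambda^4/t)$ and $B=0$.
\item For $\Lambda\to\infty$ the divergence $\lambda\langle Q^{-1}\rangle\ln\Lambda^2$ is independent of $\Gamma$ and is removed by a counterterm $\delta Z_{\mu\nu}\partial_\mu\bar c^a\partial_\nu c^a$. Then $\phi'(t)=\ln(\bar\mu^4/t)$, and $B$ is a constant symmetric matrix that depends on $K$ and on the scheme.
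\end{itemize}
In both cases we set $\phi(0)=0$ and define
\begin{equation}
W(\Gamma)=\frac\lambda2\langle\tr\phi(M)\rangle+\tr\Gamma(\lambda B-1).
\end{equation}
We will show that its maximum is characterized by the gap equations
\begin{equation}
\Gamma\ge0,\qquad \Sb(\Gamma)\le1,\qquad \Gamma\left[1-\Sb(\Gamma)\right]=0 .
\label{gap}
\end{equation}

The function $\phi$ is continuous and strictly concave on $[0,\infty)$. Hence $\tr\phi(M)$ is strictly concave on positive semidefinite matrices \cite{Carlen}. Two different $\Gamma$ give different $M$ on an open set of directions, so $W$ is strictly concave. Moreover, $W\to-\infty$ when $\tr\Gamma\to\infty$. With the cutoff this follows from $\phi(t)/t\to0$. Without it, it follows from $\phi(t)/t\to-\infty$ and $\langle\tr M\rangle\ge3\,\tr\Gamma/(4\kappa_+)$. Thus $W$ has a unique maximum $\Gamma_*$ on the cone $\Gamma\ge0$.

If the kernel of $\Gamma$ has dimension two or more, it meets every $q^\perp$, and $M$ is singular in all directions. Since $\phi'(0)=+\infty$, both $\tr\Sb$ and the derivative of $W(\Gamma+\epsilon)$ at $\epsilon=0^+$ are infinite. Such a $\Gamma$ is neither the maximum nor a solution of \eqref{gap}.

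If $\Gamma$ has rank three or four, the lowest eigenvalue of $M$ is at least a positive constant times $(\hat q\cdot\nu)^2$, where $\nu$ is a lowest eigenvector of $\Gamma$. The logarithm in \eqref{sbar} is then integrable. By monotone convergence of the difference quotients, the derivative of $W$ from $\Gamma$ towards any $\Gamma'\ge0$ is $\tr(\Gamma'-\Gamma)(\Sb-1)$. By concavity, $\Gamma$ is the maximum if and only if all these derivatives are nonpositive. The choices $\Gamma'=\Gamma+vv^T$ and $\Gamma'=0$ show that this is equivalent to $\Sb\le1$ and $\tr\Gamma(1-\Sb)=0$. As both factors are positive semidefinite, these conditions are \eqref{gap}. We have proved the following.

\medskip\noindent\emph{For every positive $K$ and every $\lambda>0$, with a cutoff or after renormalization, the gap equations \eqref{gap} have exactly one solution $\Gamma_*$. Its rank is three or four.}\medskip

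For comparison, take $\Gamma=\gamma^4$ and impose only $\tr\Sb=4$. The renormalized matrix is $\Sb=\lambda\langle Q^{-1}\rangle\ln(\bar\mu^2/\gamma^2)+O(\lambda)$, with a remainder independent of $\gamma$. As $\lambda\to0$ it tends to $4\langle Q^{-1}\rangle/\tr\langle Q^{-1}\rangle$. This matrix has an eigenvalue larger than one unless $\langle Q^{-1}\rangle$ is isotropic.

\subsection{The thermodynamic limit}

Let us show that $\Gamma_*$ is indeed produced by the restriction to $\Omega$. The argument is the Gibbs conditioning method of large deviation theory \cite{DZ}. We keep the modes $0<|q|\le\Lambda$ and call $\mathbb P_\Gamma$ the Gaussian measure with propagator $D_\Gamma$. With $n_V=V(N^2-1)/(2Ng^2)$, Gaussian integration gives
\begin{equation}
d\mathbb P_0=e^{-n_V[W_V(\Gamma)+\tr\Gamma(1-\Sigma[A])]}\,d\mathbb P_\Gamma,\qquad
W_V=\frac{Ng^2}{V}\sum_q\ln\det\Big(1+\frac M{q^4}\Big)-\tr\Gamma .
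\label{tilt}
\end{equation}
The Riemann sum $W_V$ tends to $W$, since its summand is only logarithmically singular.

On $\Omega$ we have $\tr\Gamma_*(1-\Sigma)\ge0$, so $\mathbb P_0(\Omega)\le e^{-n_VW_V(\Gamma_*)}$. For the opposite bound, take $\Gamma_\epsilon=\Gamma_*+\epsilon$. Then $\Sb(\Gamma_\epsilon)<\Sb(\Gamma_*)\le1$, and $D_{\Gamma_\epsilon}/q^2\le1/\epsilon$. Under $\mathbb P_{\Gamma_\epsilon}$, the entries of $\Sigma[A]$ therefore have variance $O(1/V)$, and $\Sigma[A]$ tends in probability to $\Sb(\Gamma_\epsilon)$. In particular $A\in\Omega$ with probability tending to one, and \eqref{tilt} gives
\[
\limsup_{V\to\infty}\left[-n_V^{-1}\ln\mathbb P_0(\Omega)\right]\le W(\Gamma_\epsilon)+\tr\Gamma_\epsilon\left[1-\Sb(\Gamma_\epsilon)\right].
\]
When $\epsilon\to0$, the right side tends to $W(\Gamma_*)$ by monotone convergence and \eqref{gap}. The vacuum energy density due to the restriction is thus
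\begin{equation}
\mathcal E=-\lim_{V\to\infty}\frac1V\ln\mathbb P_0(\Omega)=\frac{N^2-1}{32\pi^2\lambda}\,W(\Gamma_*).
\label{energy}
\end{equation}

Equations \eqref{tilt} and \eqref{energy} imply $\mathbb P_0(\,\cdot\,|\Omega)\le e^{o(V)}\,\mathbb P_{\Gamma_*}$. Now let $f(q)$ be a continuous matrix function that vanishes near $q=0$. Under $\mathbb P_{\Gamma_*}$, the observable
\[
O_f=\frac1{V(N^2-1)}\sum_qA^a(-q)\cdot f(q)A^a(q)
\]
is an average of $O(V)$ independent quadratic forms in Gaussian variables with bounded covariances. By Bernstein's inequality, a fixed deviation from its mean has probability at most $e^{-cV}$ for some $c>0$. Such deviations remain exponentially unlikely after conditioning. Therefore:

\medskip\noindent\emph{In the Gaussian theory restricted to $\Omega$, $O_f$ converges in probability to $\int_q\tr(fD_{\Gamma_*})$ as $V\to\infty$. In this sense, the gluon propagator is \eqref{prop} with $\Gamma=\Gamma_*$.}

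\section{Quantization of the Yang-Mills-aether system}

The Euclidean action studied in \cite{G} is
\begin{equation}
S=\int d^4x\left(\frac14F^a_{\mu\nu}F^a_{\mu\nu}+\frac\alpha2\,a_\mu F^a_{\mu\nu}\,a_\delta F^a_{\delta\nu}\right).
\label{aether}
\end{equation}
We use the notation
\[
n=a/|a|,\qquad s=\alpha a^2>-1,\qquad z=\sqrt{1+s},\qquad x=(n\cdot\hat q)^2,\qquad \xi=1+sx .
\]
The constants $\kappa_\pm$ are $1$ and $z^2$, in the appropriate order. If $e$ is the unit vector along $Pn$, then $Q=\xi(P-ee^T)+z^2ee^T$. By uniqueness, $\Gamma_*$ is invariant under the rotations that fix $n$. Hence it is enough to consider
\begin{equation}
\Gamma=\gamma_\perp^4(1-nn^T)+\gamma_\parallel^4\,nn^T,\qquad
\gamma_\perp^2=m^2(1+\rho),\qquad\gamma_\parallel^2=m^2(1-\rho).
\end{equation}
The rank condition means $m^2>0$ and $-1<\rho\le1$. Since $(e\cdot n)^2=1-x$, the propagator reads
\begin{equation}
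D_\Gamma(q)=\frac{q^2}{\xi q^4+\gamma_\perp^4}\,(P-ee^T)+\frac{q^2}{z^2q^4+\gamma_\perp^4x+\gamma_\parallel^4(1-x)}\,ee^T .
\label{aprop}
\end{equation}

\subsection{The gap equations}

The eigenvalues of $\Sb$ along $n$ and orthogonal to it are computed in Appendix \ref{integrals}. In the $\MSbar$ scheme they are
\begin{align}
\sigma_\parallel&=\frac{3\lambda}{4z^2}\left[\frac56-\ln\frac{m^2}{z\bar\mu^2}+\frac{2\rho}3+\frac{\rho^2}{12}\right],\label{spar}\\
\sigma_\perp&=\frac{4\lambda}{3(1+z)}\left[\frac53-\omega-\ln\frac{\gamma_\perp^2}{\bar\mu^2}\right]+\frac{\lambda}{12z^2}\left[\frac{13}6-\ln\frac{m^2}{z\bar\mu^2}-\frac{\rho^2}4\right],\label{sperp}
\end{align}
where
\[
\omega=\frac{z\ln z}{z-1}-\ln\frac{1+z}2=1+O(s^2).
\]
For $s=0$ and $\rho=0$, either of them set equal to one gives the known one-loop value $\gamma_0^2=\bar\mu^2e^{5/6-4/(3\lambda)}$ \cite{Gracey}. (The constant is $1/3$ instead of $5/6$ in \cite{G}, because the pole is subtracted there from $\tr\Sb$.)

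The scale $m$ drops out of one linear combination of \eqref{spar} and \eqref{sperp}:
\begin{equation}
9(1+z)(1-\sigma_\perp)-(16z^2+z+1)(1-\sigma_\parallel)=12\lambda\left[\Phi(\rho)-X\right],
\label{key}
\end{equation}
with
\begin{align}
\Phi(\rho)&=\ln(1+\rho)+\frac{2\rho}3+\frac{\rho^2}{12}+\frac{1+z}{48z^2}\,\rho(2+\rho),\\
X&=\frac{2(z-1)(2z+1)}{3\lambda}+\frac56-\omega-\ln z+\frac{1+z}{12z^2}.
\end{align}

Let us first see what happens with a single Gribov parameter. We put $\rho=0$ and impose $\sigma_\parallel+3\sigma_\perp=4$. This is the gap equation of \cite{G}, up to the subtraction convention and one correction.\footnote{In the last integral of the gap equation of \cite{G}, the change of variables $q^2=\sqrt\zeta k^2$, $\zeta=z^2$, is accompanied by $\zeta^{d/4}$, whereas the Jacobian is $\zeta^{-d/4}$. With this correction one has $\ln(\gamma^2/\bar\mu^2)=-4z^2(1+z)/[(4z^2+z+1)\lambda]+O(1)$. A positive $\alpha$ then lowers $\gamma$, as was later found in three dimensions \cite{G3}.} If $\psi\in[0,\pi/2]$ is the angle between $k$ and the aether axis, \eqref{key} gives
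\begin{equation}
\sigma(k\to0)=1+\frac{\lambda X}{4z^2+z+1}\,(1-4\cos^2\psi).
\label{fail}
\end{equation}
\emph{With the scalar gap equation, the infrared ghost propagator is negative for $\psi>\pi/3$ if $X>0$, and for $\psi<\pi/3$ if $X<0$.} We will see in Section \ref{ghost} that $\sigma(k)\to-\infty$ at large $k$, so each of these directions contains a pole at real Euclidean momentum. The violation survives at weak coupling, where $\lambda X\to\frac23(z-1)(2z+1)$.

This failure is not caused by the subtraction. With a spherical cutoff in any dimension $d\ge3$, \eqref{aprop} gives for $\rho=0$
\[
\sigma_\parallel-\frac1d\tr\Sb=\frac{d-2}d\,Ng^2\int\frac{d^dq}{(2\pi)^d}\left[\frac1{z^2q^4+\gamma^4}-\frac1{\xi q^4+\gamma^4}\right],
\]
which has the sign of $-s$ for all $s\neq0$. Adding a Higgs mass term to both denominators does not change the sign, so the scalar gap equation of \cite{G3} has the same problem.

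We now solve \eqref{gap}. Since $\gamma_\perp>0$, we always have $\sigma_\perp=1$. In addition, either $\rho<1$ and $\sigma_\parallel=1$, or $\rho=1$ and $\sigma_\parallel\le1$. By \eqref{key}, the first case requires $\Phi(\rho)=X$ and the second requires $X\ge\Phi(1)$. The function $\Phi$ is strictly increasing on $(-1,1]$, from $-\infty$ to $\Phi(1)=\ln2+\frac34+(1+z)/(16z^2)$. Hence, for every $s>-1$ and $\lambda>0$, exactly one of the following holds.

\medskip\noindent\textbf{Regime I}, $X<\Phi(1)$. Both Gribov parameters are positive, $\Sb=1$, and
\begin{equation}
\rho=\Phi^{-1}(X),\qquad
m^2=z\bar\mu^2\exp\left(\frac56-\frac{4z^2}{3\lambda}+\frac{2\rho}3+\frac{\rho^2}{12}\right).
\label{regI}
\end{equation}
\textbf{Regime II}, $X\ge\Phi(1)$. Here $\gamma_\parallel=0$, and
\begin{align}
\ln\frac{\gamma_\perp^2}{\bar\mu^2}&=\frac{16z^2\left(\frac53-\omega\right)+(1+z)\left(\frac{23}{12}+\ln2z\right)-12z^2(1+z)/\lambda}{16z^2+z+1},\label{regII}\\
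1-\sigma_\parallel&=\frac{12\lambda\,[X-\Phi(1)]}{16z^2+z+1}.\label{slack}
\end{align}

At fixed coupling, a small aether term lies in regime I, with
\[
\rho=\frac47\left(\frac1\lambda-\frac58\right)s+O(s^2).
\]
The splitting is thus of first order in $s$, and is enhanced by $1/\lambda$.

For $s>0$, regime II is the range $\lambda\le\lambda_c$, where
\begin{equation}
\lambda_c=\frac{\frac23(z-1)(2z+1)}{\ln2z+\omega-\frac1{12}-\frac{1+z}{48z^2}}=\frac{\alpha a^2}{\ln2+\frac78}+O(s^2).
\label{crit}
\end{equation}
The denominator is positive because $\omega>0$ for $z>1$. A change of scheme only adds a $\lambda$-independent term to $X$, so it cannot remove regime II at small $\lambda$.

For $s<0$ and $\lambda\to0$ we have $X\to-\infty$, and therefore $\rho\to-1$ with $\ln(1+\rho)=X+O(1)$. The limit $g\to0$ at fixed aether parameter, considered in \cite{G}, is then given by
\begin{equation}
\begin{aligned}
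\alpha>0:&\quad\gamma_\parallel=0,&\ln\frac{\gamma_\perp^2}{\bar\mu^2}&=-\frac{12z^2(1+z)}{(16z^2+z+1)\lambda}+O(1),\\
\alpha<0:&\quad\ln\frac{\gamma_\parallel^2}{\bar\mu^2}=-\frac{4z^2}{3\lambda}+O(1),\quad&\ln\frac{\gamma_\perp^2}{\bar\mu^2}&=-\frac{2(1+z)}{3\lambda}+O(1).
\end{aligned}
\label{weak}
\end{equation}
For neither sign does $\Gamma_*$ approach a multiple of the identity.

To find the order of the transition, fix $z>1$ and put $r=\gamma_\parallel^2/\gamma_\perp^2$. Since $0<\Phi'(1)<\infty$, $r$ vanishes linearly as $\lambda\downarrow\lambda_c$. In \eqref{sperp} we use
\[
\ln\frac{m^2}{\gamma_\perp^2}+\frac{\rho^2}4=\frac14-\ln2+\frac32r^2+O(r^3).
\]
Calling $\gamma_{\rm II}$ the value \eqref{regII} continued to $\lambda>\lambda_c$, we obtain from $\sigma_\perp=1$
\[
\tr\Gamma_*=\gamma_{\rm II}^4\left[3+\frac{8(z-1)(2z+1)}{16z^2+z+1}\,r^2+O(r^3)\right].
\]
Because $\Gamma_*$ maximizes $W$, the energy \eqref{energy} obeys $\partial\mathcal E/\partial(1/\lambda)=-(N^2-1)\tr\Gamma_*/(32\pi^2)$. Its first two derivatives are therefore continuous at $\lambda_c$, and the third one jumps: \emph{the transition is of third order.}

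\subsection{The gauge propagator}

In regime I, every component of \eqref{aprop} vanishes as $q^2$ in the infrared, and at fixed direction the poles are complex conjugate. Their position depends on the direction also for the polarization $e$, which is not the case in \cite{G}. In regime II, on the hyperplane $a\cdot q=0$, we have $e=n$ and
\[
n\cdot D(q)\,n=\frac1{z^2q^2}.
\]
This polarization is not suppressed there at all.

These results also apply to ordinary YM theory, since a term like \eqref{aether} can be traded for a change of metric \cite{CM}. Take $n$ along the fourth axis and put $x_4=zx_4'$, $A_4=A_4'/z$. Then \eqref{aether} becomes the YM action with coupling $g^2/z$, and the Landau condition becomes
\[
\partial_iA_i+z^{-2}\partial_4'A_4'=0 .
\]
This is the Landau-Coulomb interpolating gauge of Baulieu and Zwanziger \cite{BZ}, whose infrared behavior has been studied with Dyson-Schwinger equations \cite{FZ} and on the lattice \cite{CMM}. A positive $\alpha$ moves it towards the Coulomb gauge. Equation \eqref{crit} says that, at one loop, the Gribov term becomes purely spatial at a finite value of the gauge parameter. It follows that the transition belongs to the gauge-fixed measure, and should not be read as a transition of gauge-invariant observables. For a birefringent $K$ no such change of coordinates exists, while Section 2 still applies.

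\section{The ghost propagator}
\label{ghost}

For an isotropic gluon propagator the one-loop form factor decreases with the momentum \cite{CDV}, so the condition at $k\to0$ suffices. Without isotropy this has to be examined again. We return to a general $K$ in the renormalized theory, with $\Gamma$ of rank at least three, and write
\begin{equation}
\sigma(k)=\hat k\cdot\Sb\hat k-\Delta(k),\qquad
\Delta(k)=Ng^2\int_q\hat k\cdot D_\Gamma(q)\hat k\left[\frac1{q^2}-\frac1{(q-k)^2}\right].
\end{equation}
The integral is finite and independent of the scheme.

Let $c=\hat k\cdot\hat q$ and $t=|k|/|q|$. By transversality, $\hat k\cdot D_\Gamma\hat k=(1-c^2)\,w/q^2$, where $w$ is even in $q$. If $\gamma_\pm^4$ are the extreme eigenvalues of $\Gamma$, then
\[
w_-\le w\le w_+,\qquad w_\mp=\frac{q^4}{\kappa_\pm q^4+\gamma_\pm^4}.
\]
Symmetrizing in $q$, we get
\begin{equation}
\Delta=2\lambda\int_0^\infty\frac{d|q|}{|q|}\,J,\qquad J=\left\langle w\,(1-c^2)(1-E_t)\right\rangle,\qquad
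E_t=\frac{1+t^2}{(1+t^2)^2-4t^2c^2}.
\label{shell}
\end{equation}
For $t<1$ one has $E_t=\sum_{j\ge0}t^{2j}U_{2j}(c)$, where the Chebyshev polynomials $U_l$ are orthonormal on $S^3$. We use $1-c^2=\frac34-\frac14U_2$ and, for $l,l'\ge2$, $\langle(1-c^2)U_lU_{l'}\rangle=\frac12\delta_{ll'}-\frac14\delta_{|l-l'|,2}$. They give
\[
\langle(1-c^2)(1-E_t)\rangle=\frac{t^2}4,\qquad
\langle(1-c^2)(1-E_t)^2\rangle=\frac{t^4}{2(1+t^2)} .
\]
By the Cauchy-Schwarz inequality, $\langle(1-c^2)|1-E_t|\rangle\le\sqrt6\,t^2/4$. The negative part of $(1-c^2)(1-E_t)$ thus has average at most $(\sqrt6-1)t^2/8$. For $t>1$ we use $1-E_t=(1-t^{-2})+t^{-2}(1-E_{1/t})$. Altogether,
\begin{equation}
J\ge\frac34\,w_-\max(0,1-t^{-2})+\frac{\min(t^2,t^{-4})}8\left[2w_--(\sqrt6-1)(w_+-w_-)\right].
\label{Jbound}
\end{equation}
In particular, $\Delta\to+\infty$ as $|k|\to\infty$, uniformly in the direction. Also, $0\le(1-c^2)E_t\le1$ and $\langle w\rangle=O(q^2)$ at small $q$. Dominated convergence then shows that $\Delta$ is continuous and tends to zero with $k$.

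We can now state three results.

\medskip\noindent(a) \emph{If $\kappa_+/\kappa_-\le7/3$ and the eigenvalues of $\Gamma_*$ obey $\gamma_+^4/\gamma_-^4\le7/3$, then $\sigma(k)<1$ for all $k\ne0$.} Indeed, in this case $w_+/w_-\le7/3$, and the square bracket in \eqref{Jbound} is positive. For the aether term it is enough that $3/7\le z^2\le7/3$ and $|\rho|\le1/5$. This includes the physically relevant range $|\alpha a^2|\ll\min(1,\lambda)$.

\medskip\noindent(b) \emph{For every $K$ and $\lambda$, the solution $\Gamma_*$ gives $\sigma(k)<1+9\lambda/(32\kappa_-)$, and the matrix $e^{3\kappa_+/(4\kappa_-)}\,\Gamma_*$ gives $\sigma(k)<1$ for all $k\neq0$.} To see this, insert $w_-\ge0$ and $w_+\le1/\kappa_-$ in \eqref{Jbound}. For any $\Gamma$ we find
\[
\Delta\ge-\frac{3(\sqrt6-1)\lambda}{16\kappa_-}>-\frac{9\lambda}{32\kappa_-}.
\]
By \eqref{sbar}, multiplying $\Gamma$ by $e^y$ lowers $\Sb$ by $\frac12\lambda y\langle Q^{-1}\rangle\ge3\lambda y/(8\kappa_+)$, and the claim follows. Thus any remaining pole is removed by a factor independent of $g$, which leaves the exponents in \eqref{weak} unchanged. By contrast, the violation \eqref{fail} is of order $\lambda^0$.

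\medskip\noindent(c) \emph{For each $\alpha a^2>0$ and all sufficiently small $\lambda$, the solution of regime II gives $\sigma(k)<1$ for all $k\ne0$.} The proof is in Appendix \ref{regimeII}. In this regime $\mathcal G^{-1}=(1-\sigma_\parallel)(n\cdot k)^2+o(k^2)$, so the ghost is enhanced only in the directions orthogonal to $a$.

\medskip
Some hypothesis is needed for $\Gamma_*$ itself to be free of poles. In regime I, expanding \eqref{shell} with $1-E_t=t^2(1-4c^2)+O(t^4)$, we find
\begin{equation}
\lim_{k\to0}\frac{1-\sigma(k)}{k^2}=\frac{\pi\lambda}2\left\langle(1-4c^2)\left[\frac{\hat k\cdot(P-ee^T)\hat k}{\gamma_\perp^2\sqrt\xi}+\frac{(e\cdot\hat k)^2}{z\sqrt{\gamma_\perp^4x+\gamma_\parallel^4(1-x)}}\right]\right\rangle .
\end{equation}
At $s=0$ this reproduces Gribov's $\mathcal G\simeq128\pi\gamma_0^2/(Ng^2k^4)$. Now take $s<0$ and $\lambda\to0$, so that $\gamma_\perp/\gamma_\parallel\to0$. The second term in the average is $O(\gamma_\parallel^{-2})$, while the first one equals
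\[
\frac{2\sin^2\psi}{3\gamma_\perp^2}\left[\left\langle(1-4x)\,\xi^{-1/2}\right\rangle+O(\psi^2)\right].
\]
It is negative at small $\psi>0$, because $\langle1-4x\rangle=0$ and $\xi^{-1/2}$ increases with $x$. In this corner the monotonicity of the form factor fails, and the condition at $k\to0$ is not sufficient. The excess of $\sigma$ over one is then bounded by (b).

\section{Conclusion}

We have shown that the Gribov parameter of a CPT-even Lorentz-violating YM theory is a matrix. For any positive tensor $K$ it is the unique solution of \eqref{gap}, and the horizon is reached in at least three independent directions. For the aether term, the scalar solution is replaced by \eqref{regI} and \eqref{regII}, which are exact in $\alpha a^2$. They are separated by the third-order line \eqref{crit}.

All of this holds in Gribov's one-loop approximation, that is, with the quadratic action and the form factor \eqref{ff}. When the condition at zero momentum is not sufficient, we have bounded the discrepancy but have not found the optimal restriction at all momenta. It would be interesting to do so. It would also be useful to study the renormalization of the local GZ action in which $\gamma^2A_\mu(\varphi_\mu+\bar\varphi_\mu)$ is replaced by $(\Gamma^{1/2})_{\mu\nu}A_\mu(\varphi_\nu+\bar\varphi_\nu)$, and to include the condensates of \cite{Pereira}.

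\appendix
\section{The integrals of the gap equations}
\label{integrals}

We work in $d=4-2\epsilon$ dimensions, with $d-1$ directions orthogonal to $n$. Let $b=\gamma_\perp^4x+\gamma_\parallel^4(1-x)$ and
\[
I[h;u,v]=16\pi^2\mu^{2\epsilon}\int\frac{d^dq}{(2\pi)^d}\,\frac{h(x)}{u(x)q^4+v(x)} .
\]
From \eqref{aprop}, before subtraction,
\begin{equation}
\sigma_\parallel=\lambda\,I[1-x;z^2,b],\qquad
\sigma_\perp=\frac\lambda{d-1}\left\{(d-2)\,I[1;\xi,\gamma_\perp^4]+I[x;z^2,b]\right\}.
\label{bare}
\end{equation}
For constant $v$ one has $I[1;1,v]=1/\bar\epsilon+1-\frac12\ln(v/\bar\mu^4)$, where $1/\bar\epsilon$ is the $\MSbar$ pole. Put $x=\cos^2\theta$. The angular weight in $d$ dimensions is proportional to $\sin^2\theta\,(1-x)^{-\epsilon}$, and $\langle\ln4(1-x)\rangle=1$, as shown below. Therefore
\begin{equation}
I[h;u,v]=\left\langle\frac hu\left[\frac1{\bar\epsilon}+2-\ln4(1-x)-\frac12\ln\frac v{u\bar\mu^4}\right]\right\rangle+O(\epsilon),
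\label{master}
\end{equation}
where $\langle F\rangle=\frac1\pi\int_0^\pi2\sin^2\theta\,F\,d\theta$ is the four-dimensional average.

We have $b=m^4|1+\rho e^{2i\theta}|^2$, so $\ln b=\ln m^4+2\rho\cos2\theta-\rho^2\cos4\theta+\cdots$. The weights
\[
2\sin^4\theta=\tfrac34-\cos2\theta+\tfrac14\cos4\theta,\qquad 2\sin^2\theta\cos^2\theta=\tfrac14(1-\cos4\theta)
\]
contain no higher harmonics. Hence
\begin{equation}
\langle(1-x)\ln b\rangle=\frac34\ln m^4-\rho-\frac{\rho^2}8,\qquad
\langle x\ln b\rangle=\frac14\ln m^4+\frac{\rho^2}8 .
\end{equation}
For $m=1$ and $\rho=-1$ these give $\langle(1-x)\ln4(1-x)\rangle=\frac78$ and $\langle x\ln4(1-x)\rangle=\frac18$.

For the remaining averages, set $\eta=(z-1)/(z+1)$ and use $2(1-x)/\xi=(2/s)(z^2/\xi-1)$, together with
\[
\frac z\xi=1+2\sum_{j\ge1}(-\eta)^j\cos2j\theta,\qquad
\ln\xi=2\ln\frac{1+z}2-2\sum_{j\ge1}\frac{(-\eta)^j}j\cos2j\theta
\]
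and $\ln4(1-x)=-2\sum_{j\ge1}j^{-1}\cos2j\theta$. Orthogonality of the harmonics yields
\[
\Big\langle\frac1\xi\Big\rangle=\frac2{1+z},\quad
\Big\langle\frac{\ln4(1-x)}\xi\Big\rangle=\frac{4z}s\ln\frac{2z}{1+z},\quad
\Big\langle\frac{\ln\xi}\xi\Big\rangle=\frac4s\left[z\ln\frac{2z}{1+z}-\ln\frac{1+z}2\right].
\]
Substituting in \eqref{master}, we obtain
\begin{align}
I[1;\xi,\gamma_\perp^4]&=\frac2{1+z}\left[\frac1{\bar\epsilon}+2-\omega-\ln\frac{\gamma_\perp^2}{\bar\mu^2}\right],\\
I[1-x;z^2,b]&=\frac3{4z^2}\left[\frac1{\bar\epsilon}+\frac56-\ln\frac{m^2}{z\bar\mu^2}+\frac{2\rho}3+\frac{\rho^2}{12}\right],\\
I[x;z^2,b]&=\frac1{4z^2}\left[\frac1{\bar\epsilon}+\frac32-\ln\frac{m^2}{z\bar\mu^2}-\frac{\rho^2}4\right].
\end{align}
Finally we insert these in \eqref{bare}, with $\frac{d-2}{d-1}=\frac23-\frac29\epsilon+O(\epsilon^2)$ and $\frac1{d-1}=\frac13+\frac29\epsilon+O(\epsilon^2)$. Dropping the poles gives \eqref{spar} and \eqref{sperp}.

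\section{The ghost form factor in regime II}
\label{regimeII}

Here we prove statement (c). Let $s>0$ and $\gamma_\parallel=0$. We choose units with $\gamma_\perp=1$, take $n$ along the fourth axis and put $y=q^4$. From \eqref{aprop}, for $i,j=1,2,3$,
\begin{equation}
D_{ij}=\frac{q^2}{\xi y+1}\left[\delta_{ij}-\hat q_i\hat q_j\frac{y(z^2+sx)}{z^2y+x}\right],\qquad
|D_{4i}|\le\frac{q^2\sqrt x}{z^2y+x},\qquad
D_{44}=\frac{q^2(1-x)}{z^2y+x}.
\label{comp}
\end{equation}

First let $k$ be orthogonal to $n$, say along the first axis. Put $\chi=c^2$ and $x=(1-\chi)\tau^2$. The variables $\chi$ and $\tau^2\in[0,1]$ are independent under the uniform measure on $S^3$. We have
\[
D_{11}=q^2\,\frac{1-T}{\xi y+1},\qquad T=\frac{\chi y(z^2+sx)}{z^2y+x}.
\]
With $\beta=z^2-s\chi\tau^2\ge\xi$, one finds at fixed $\tau$ and $y$
\[
1-T=\frac{(1-\chi)(\beta y+\tau^2)}{z^2y+x},\qquad
\partial_\chi T\ge\frac{\beta y}{z^2y+x}.
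\]
It follows that
\[
(1-\chi)\,\partial_\chi\ln D_{11}\le\frac{sxy}{\xi y+1}-\frac{\beta y}{\beta y+\tau^2}\le\frac{(sx-\xi)y}{\xi y+1}<0 .
\]
Thus $D_{11}$ decreases with $\chi$, while $E_t$ increases with $\chi$ and has mean $\min(1,t^{-2})$. Chebyshev's integral inequality gives $\langle D_{11}E_t\rangle<\langle D_{11}\rangle$. Hence $\Delta(k)>0$ for every nonzero $k$ with $k_4=0$.

For general $k$, write $k^2\Delta=\lambda\,k_\mu k_\nu\Psi_{\mu\nu}(k)$, where
\[
\Psi_{\mu\nu}(k)=16\pi^2\int_qD_{\mu\nu}(q)\left[q^{-2}-(q-k)^{-2}\right].
\]
This is a subtracted Newton potential, and it does not depend on $\lambda$. The propagator is smooth for $q\ne0$. Near the origin, \eqref{comp} shows the following:
\begin{itemize}
\item $D_{44}$ belongs to $L^p$ for $p<3$;
\item $D_{4i}$ is bounded;
\item $|D_{ij}|\le Cq^2$ and $|\nabla D_{ij}|\le C/|q|$. Using the first bound when $|q-q'|\ge|q|^3/2$ and the second one otherwise, where $|q'|\le|q|$, we see that $D_{ij}$ is H\"older continuous with exponent $2/3$.
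\end{itemize}
Since $q^{-2}$ is locally in $L^{5/3}$, H\"older's inequality shows that $\Psi_{44}$ is locally bounded. The Newton potential of a bounded density is $C^1$, and that of a H\"older continuous density is $C^2$ \cite[Lemmas 4.1 and 4.2]{GT}. Thus $\Psi_{4i}\in C^1$ and $\Psi_{ij}\in C^2$. Under $k_4\to-k_4$, $\Psi_{4i}$ is odd and $\Psi_{ij}$ is even. On any ball $|k|\le R$ we therefore have
\[
k_\mu k_\nu\Psi_{\mu\nu}(k)\ge k_ik_j\Psi_{ij}(\vec k,0)-C_Rk_4^2\ge-C_Rk_4^2 .
\]
By \eqref{Jbound} we can choose $R$, independently of $\lambda$, so that $\Delta>0$ outside the ball. Inside it,
\[
1-\sigma(k)=(1-\sigma_\parallel)\cos^2\psi+\Delta(k)\ge(1-\sigma_\parallel-C_R\lambda)\cos^2\psi .
\]
By \eqref{slack}, $1-\sigma_\parallel$ tends to $8(z-1)(2z+1)/(16z^2+z+1)>0$ as $\lambda\to0$. For small $\lambda$ the right side is then positive whenever $k_4\ne0$. The case $k_4=0$ was treated above, and the proof is complete.

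\begin{thebibliography}{99}
\bibitem{CFJ} S.~M.~Carroll, G.~B.~Field and R.~Jackiw, Phys. Rev. D 41 (1990) 1231.
\bibitem{CK} D.~Colladay and V.~A.~Kosteleck\'y, Phys. Rev. D 58 (1998) 116002.
\bibitem{CM} D.~Colladay and P.~McDonald, Phys. Rev. D 75 (2007) 105002, hep-ph/0609084.
\bibitem{Carroll} S.~M.~Carroll and H.~Tam, Phys. Rev. D 78 (2008) 044047.
\bibitem{gen} A.~J.~G.~Carvalho, D.~R.~Granado, J.~R.~Nascimento and A.~Yu.~Petrov, Eur. Phys. J. C 79 (2019) 817.
\bibitem{Gribov} V.~N.~Gribov, Nucl. Phys. B 139 (1978) 1.
\bibitem{Zw} D.~Zwanziger, Nucl. Phys. B 323 (1989) 513.
\bibitem{VZ} N.~Vandersickel and D.~Zwanziger, Phys. Rept. 520 (2012) 175.
\bibitem{Capri} M.~A.~L.~Capri et al., \emph{An all-order proof of the equivalence between Gribov's no-pole and Zwanziger's horizon conditions}, arXiv:1212.2419.
\bibitem{GJP} D.~R.~Granado, I.~F.~Justo and A.~Yu.~Petrov, J. Phys. A 53 (2020) 065402, arXiv:1707.03694.
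\bibitem{G} D.~R.~Granado, C.~P.~Felix, I.~F.~Justo, A.~Yu.~Petrov and D.~Vercauteren, \emph{Non-Abelian extension of the aether term and the Gribov problem}, Annals Phys. 422 (2020) 168324, arXiv:1802.07637.
\bibitem{G3} D.~R.~Granado, A.~J.~G.~Carvalho, A.~Yu.~Petrov and D.~Vercauteren, \emph{Regimes of 3D Yang-Mills theory in the presence of a constant vector background}, arXiv:2102.04149.
\bibitem{Pereira} A.~D.~Pereira, \emph{On the consistency of Lorentz-violating Yang-Mills theories: gauge invariance and non-perturbative effects}, arXiv:2411.09398.
\bibitem{CZ} P.~Cooper and D.~Zwanziger, \emph{Local QCD action at finite temperature}, arXiv:1512.08858.
\bibitem{KR} D.~Kroff and U.~Reinosa, \emph{A Gribov-Zwanziger type model action invariant under background gauge transformations}, arXiv:1803.10188.
\bibitem{Carlen} E.~Carlen, \emph{Trace inequalities and quantum entropy: an introductory course}, Contemp. Math. 529 (2010) 73.
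\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{Gracey} J.~A.~Gracey, Phys. Lett. B 632 (2006) 282.
\bibitem{BZ} L.~Baulieu and D.~Zwanziger, Nucl. Phys. B 548 (1999) 527, hep-th/9807024.
\bibitem{FZ} C.~S.~Fischer and D.~Zwanziger, \emph{Infrared behaviour and running couplings in interpolating gauges in QCD}, hep-ph/0504244.
\bibitem{CMM} A.~Cucchieri, A.~Maas and T.~Mendes, \emph{Infrared-suppressed gluon propagator in 4d Yang-Mills theory in a Landau-like gauge}, hep-lat/0701011.
\bibitem{CDV} A.~Cucchieri, D.~Dudal and N.~Vandersickel, \emph{The no-pole condition in Landau gauge: properties of the Gribov ghost form-factor and a constraint on the 2d gluon propagator}, arXiv:1202.1912.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
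\end{thebibliography}

\end{document}
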